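# Energy gaps in a three-dimensional simple cubic lattice with a basis of contact potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a simple cubic lattice with $N$ contact potentials in each cell. For $N=1$ the spectrum has at most one gap. We prove that the number of gaps can grow faster than $N$. With $O(E\log E)$ identical contact potentials per cell, of any prescribed scattering length, all bands below the energy $E$ can be separated from one another. Hence $N$ centres can open $c(N/\log N)^{3/2}$ gaps. If the scattering lengths may differ and $N\ge CE\log E$, the largest possible number of gaps below $E$ is $N+E^{3/2}/6\pi^2+O(E\log E)$. We also count the dark states without using symmetry. Every basis has them, and for almost every basis they first appear at the energy $N^{2+o(1)}$.

## I. Introduction

The Kronig–Penney model [1] is the standard example of a band structure. One delta potential per period, however weak, separates every band from the next. In three dimensions the delta potential is replaced by the Huang–Yang pseudopotential [2]. A pseudopotential of scattering length $a$ at the point $\mathbf y$ amounts to the boundary condition

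$$\psi(\mathbf r)=\frac{q}{4\pi}\left(\frac1{|\mathbf r-\mathbf y|}-\frac1a\right)+o(1),\qquad \mathbf r\to\mathbf y, \tag{1}$$

where $q$ is a constant that depends on $\psi$.

Zhang and Zhang [3] computed the bands of a simple cubic lattice with one such centre per cell. They found negative energies at arbitrarily weak coupling. They also found bands of *dark states*, which vanish on the lattice, and explained them by the group of the wave vector. The one-centre model has been analysed rigorously by Grossmann, Høegh-Krohn and Mebkhout [4] and by Karpeshina [5]; see Sec. III.1.4 of Ref. [6]. Its spectrum has at most one gap, in sharp contrast with one dimension.

Less is known when the cell contains $N$ centres. At most $N$ bands reach negative energies [6], and strongly binding centres give $N$ gaps. Albeverio and Geyler [7] studied the band structure and the finiteness of the number of gaps for general periodic point interactions. In a related two-dimensional problem, Holzmann and Lotoreichik [8] used $N$ thin rods per cell to open gaps at $N$ given frequencies. Arbitrarily many gaps can also be opened by high-contrast walls [9], by traps with singular walls [10], or by point interactions inside a Dirichlet tube [11]. Those walls are extended objects, however. We know of no construction in free space that gives more than about one gap per contact potential.

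In this work we show that far more gaps are possible. Already $O(E\log E)$ centres per cell can open every gap below the energy $E$, and there are at least $E^{3/2}/6\pi^2-1$ such gaps. The centres may all have the same scattering length, which may be arbitrarily small or infinite. When the scattering lengths are free and $N\ge CE\log E$, we find the asymptotically exact maximum number of gaps below $E$. We also extend the negative-energy and dark-state results of Ref. [3] to an arbitrary basis.

Section II defines the model. Section III treats the bands and gaps, and Sec. IV the dark states. Section V is a summary. The technical proofs are in the appendices.

## II. The model Hamiltonian

We set $\hbar=2m=1$. The cell is a cube of side $L$ containing distinct centres $\mathbf y_1,\dots,\mathbf y_N$, called the basis. Their scattering lengths $a_j$ are nonzero, and $a_j=\infty$ is allowed. The Hamiltonian $H$ acts as $-\nabla^2$ away from the points $\mathbf y_j+L\mathbb Z^3$ and obeys Eq. (1) at each of them.

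Shrinking all lengths by the factor $L$ multiplies energies by $L^2$. All theorems are stated for $L=1$, but the construction is easier to describe with $L$ large.

We use the following standard facts [6,7]. The operator $H$ is self-adjoint and decomposes into self-adjoint Bloch operators $H(\mathbf k)$. Each has discrete spectrum $E_1(\mathbf k)\le E_2(\mathbf k)\le\cdots$, and the functions $E_n$ are continuous. The range of $E_n$ is the $n$th band, and the spectrum of $H$ is the union of the bands.

A *gap* is a bounded component of the complement of the spectrum. Band $n$ is *followed by a gap* if $\max E_n<\min E_{n+1}$. A gap is *below* $E$ if its lower edge is less than $E$. The letters $c$ and $C$ denote positive constants that may change from line to line.

## III. Energy bands

### A. Counting the bands

Let $\mathbf p$ run over $\mathbf k+(2\pi/L)\mathbb Z^3$. We call the numbers $\mathbf p^2$ the free levels. For any other real $E$, the Bloch Green's function is

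$$g(\mathbf r)=\frac1{L^3}\sum_{\mathbf p}\frac{e^{i\mathbf p\cdot\mathbf r}}{\mathbf p^2-E}.$$

Near $\mathbf r=0$, the function $g-1/(4\pi r)$ is jointly continuous in $(\mathbf r,\mathbf k,E)$. This is clear at $E=-1$, where $g$ is a sum of Yukawa potentials. Changing $E$ adds an absolutely convergent Fourier series.

Define Hermitian $N\times N$ matrices $Q$ and $\Gamma$ by

$$Q_{jl}=g(\mathbf y_j-\mathbf y_l)\ \ (j\ne l),\qquad Q_{jj}=\lim_{r\to0}\Big[g(\mathbf r)-\frac1{4\pi r}\Big],$$

$$\Gamma(\mathbf k,E)=\operatorname{diag}(\alpha_j)-Q(\mathbf k,E),\qquad \alpha_j=-\frac1{4\pi a_j}. \tag{2}$$

Away from the free levels, the bands solve $\det\Gamma=0$. For $N=1$ this is the eigenequation of Ref. [3].

Let $\mathcal N(\mathbf k,E)$ be the number of eigenvalues of $H(\mathbf k)$ below $E$, and $\mathcal N_0(\mathbf k,E)$ the number of free levels below $E$, both with multiplicity. Let $\nu(\Gamma)$ be the number of negative eigenvalues of $\Gamma$. If $E$ is not a free level, then

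$$\mathcal N=\mathcal N_0+\nu(\Gamma),\qquad\text{so that}\qquad \mathcal N_0\le\mathcal N\le\mathcal N_0+N. \tag{3}$$

This follows from the known quadratic form of point interactions [12]; Appendix A gives the proof. For $E>0$, the average of $\mathcal N_0$ over the Brillouin zone is

$$\overline{\mathcal N_0}=\frac{L^3E^{3/2}}{6\pi^2}. \tag{4}$$

As a first application, take $\mathbf k=0$ and $E\to0^-$. Then $Q_{jl}=1/(L^3|E|)+O(1)$, so $\nu(\Gamma)\ge1$. Every basis therefore has negative-energy states, whatever its scattering lengths.

### B. A crystal with walls

We build cavities whose walls consist of contact potentials. A wall needs a number of centres roughly proportional to its area, while a cavity holds a number of states proportional to its volume. Two things must be arranged. The bands must be narrow, including those bound to the walls. The levels must also stay apart by more than the band widths.

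Let $L$ be a multiple of 4 and $w$ a positive integer with $8w<L$. For $i=1,2,3$ and $\gamma=0,1,2,3$, define the slabs

$$S_{i,\gamma}=\{\mathbf y\in\mathbb Z^3:\ \operatorname{dist}(y_i,\ \gamma L/4+L\mathbb Z)\le w\}.$$

For fixed $i$, the four slabs are disjoint. We put a centre on every site of $S_{1,0}\cup S_{2,0}\cup S_{3,0}$ and leave the other sites empty. Then

$$N\le3(2w+1)L^2,\qquad N\le L^3. \tag{5}$$

An occupied site has at least one coordinate in a slab with $\gamma=0$. Its other two coordinates exclude at most two further values of $\gamma$. Hence some $\gamma\in\{1,2,3\}$ satisfies $\mathbf y\notin S_{1,\gamma}\cup S_{2,\gamma}\cup S_{3,\gamma}$. We call the smallest such value the *species* $\gamma(\mathbf y)$ of the centre, and set

$$1/a_{\mathbf y}=\gamma(\mathbf y)A+\omega_{\mathbf y},\qquad 0\le\omega_{\mathbf y}\le1. \tag{6}$$

Here $A$ is an absolute constant fixed in Appendix B, and $\omega$ is $L$-periodic.

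The crystal thus consists of four materials: vacuum, labelled 0, and three species. Material $\gamma$ is absent from the slabs $S_{i,\gamma}$. At any sufficiently low energy at most one material supports waves, and the slabs that avoid it act as barriers in all three directions.

**Lemma 1 (narrow bands).** *There are absolute constants $A,C,\theta>0$ and $0<\epsilon<1/3$ with the following property. For all sufficiently large $w$ and every $\omega$, the spectrum lies in $[-16A^2,\infty)$, and each band that meets $(-\infty,2\epsilon]$ has width at most $W=Ce^{-\theta w}$.*

**Lemma 2 (separated bands).** *If $L$ is sufficiently large and $W\le L^{-26}$, then $\omega$ can be chosen so that each band meeting $(-\infty,\epsilon]$ is followed by a gap of length at least $L^{-25}/8$.*

Lemma 1 is proved in Appendix B by a decay estimate of Agmon type [13]. Lemma 2 is proved in Appendix C by choosing $\omega$ at random and applying Minami's estimate [14,15] to $\Gamma$. A Minami estimate for random point interactions was obtained by Hislop, Kirsch and Krishna [16]. Here we need it at positive energies, where the free levels are poles of $\Gamma$. The narrowness of the bands lets us avoid these poles by changing $\mathbf k$.

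The last lemma allows us to add centres and to make all centres identical. Shrinking clusters have been used in one dimension to imitate other point interactions [17].

**Lemma 3 (deep centres and clusters).** *Start from any basis. Consider either of the following modifications, depending on $\delta>0$.*

1. *Add a centre of scattering length $\delta$ at a new point.*
2. *Replace one centre by a suitable cluster of diameter $O(\delta)$, consisting of four centres with a prescribed common scattering length $a$.*

*As $\delta\to0$, the new band functions satisfy $E_1^\delta\to-\infty$ and $E_{n+1}^\delta\to E_n$ for each $n$, uniformly in $\mathbf k$.*

The proof is in Appendix D.

### C. Results

We now take the cell to be the unit cube.

**Theorem 1.** *For each $b>0$ there is a constant $C_b$ with the following property. For every $E\ge2$ and every scattering length $a$, with $0<|a|\le\infty$, there is a basis of at most $C_bE\log E$ centres, all of scattering length $a$, such that:*

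1. *every band that meets $(-\infty,E]$ is followed by a gap;*
2. *there are at least $E^{3/2}/6\pi^2-1$ gaps below $E$;*
3. *the part of the spectrum in $[0,E]$ has total length less than $E^{-b}$.*

*Proof.* Let $L$ be the smallest multiple of 4 that exceeds a large constant depending on $b$ and satisfies $\epsilon L^2\ge E$. Choose $w=O_b(\log L)$ so that $W\le L^{-2b-26}$. Take the crystal of Lemma 2 and shrink it by the factor $L$. By Eq. (5), it has $O_b(E\log E)$ centres per cell. Property 1 follows from Lemma 2.

Let $J$ be the number of bands meeting $(-\infty,E]$. Before the rescaling they lie below the energy 1, so Eqs. (3)–(5) give $J\le2L^3$. After the rescaling their total length is at most $2L^5W<E^{-b}$.

We have now obtained finitely many strict inequalities. The first $J$ bands are followed by gaps, band $J+1$ starts above $E$, and the total length of the first $J$ bands is less than $E^{-b}$. These inequalities survive small uniform changes of $E_1,\dots,E_{J+1}$.

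Replace the centres one at a time by clusters of scattering length $a$, using Lemma 3 with $\delta$ small enough at each step. Each step preserves the inequalities and adds one band. The new band lies at negative energy, strictly below all the others. The final basis has four times as many centres and satisfies properties 1 and 3.

By Eqs. (3) and (4), at least $E^{3/2}/6\pi^2$ bands start below $E$. They are disjoint, so all but possibly the last also end below $E$. This gives property 2. ∎

Next we allow arbitrary positions and scattering lengths. Let $G(N,E)$ be the largest number of gaps below $E$ that $N$ centres per cell can produce.

**Theorem 2.** *There is an absolute constant $C$ such that, for $E\ge2$ and $N\ge CE\log E$,*

$$N+\frac{E^{3/2}}{6\pi^2}-CE\log E\ \le\ G(N,E)\ \le\ N+\frac{E^{3/2}}{6\pi^2}. \tag{7}$$

*The upper bound holds for all $N$ and all $E>0$.*

*Proof.* Label each gap by the number $n\ge1$ of bands beneath it. Different gaps have different labels. If the gap is below $E$, choose $E'<E$ inside it. Then $\mathcal N(\mathbf k,E')=n$ for all $\mathbf k$. Averaging Eq. (3) gives $n\le N+E^{3/2}/6\pi^2$, which proves the upper bound.

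For the lower bound, start from the basis of Theorem 1 with $b=1$. It has $N_1\le C_1E\log E$ centres. Add the remaining $N-N_1$ centres one at a time, using the first part of Lemma 3. For small enough $\delta$, each addition preserves the gaps below $E$ and creates one more. ∎

The two bounds in Eq. (7) have ratio tending to 1 as $N\to\infty$, uniformly in the stated range. The second term is much larger than $N$ when $N^{2/3}\ll E\le cN/\log N$.

Finally, let $G(N)$ be the largest total number of gaps.

**Theorem 3.** *For all sufficiently large $N$,*

$$c\left(\frac N{\log N}\right)^{3/2}\le G(N)\le1200\,N^3. \tag{8}$$

*The lower bound can be achieved with at most $N$ identical centres of any prescribed scattering length. For every $N$ and every basis, the spectrum contains $[(41N)^2,\infty)$.*

*Proof.* The lower bounds follow from Theorems 1 and 2 with $E=cN/\log N$.

For the rest we use the classical lattice-point approach to the Bethe–Sommerfeld problem [18,19]. Suppose $E=\rho^2>0$ lies in a gap with label $n$. By Eq. (3), $|\mathcal N_0-n+N/2|\le N/2$ for almost every $\mathbf k$. For a positive integer $R$, unfolding the Brillouin zone gives

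$$\overline{\mathcal N_0\cos(Rk_1)}=\frac{\sin\rho R-\rho R\cos\rho R}{2\pi^2R^3}.$$

The left side has modulus at most $N/\pi$. Taking $R=1$ and $R=2$, we get

$$\rho|\cos\rho|\le2\pi N+1,\qquad \rho|\cos2\rho|\le8\pi N+\tfrac12 .$$

Since $1\le2|\cos\rho|+|\cos2\rho|$, it follows that $\rho\le12\pi N+5/2<41N$. The upper bound in Eq. (7), at $E=(41N)^2$, now gives $G(N)\le1200N^3$. ∎

## IV. Dark states

A dark state is a Bloch eigenfunction with $q=0$ at every centre. By Eq. (1), it is a solution of the free equation that vanishes at all centres. It therefore has the form

$$\psi=\sum_{\mathbf p^2=E}C_{\mathbf p}e^{i\mathbf p\cdot\mathbf r},\qquad \sum_{\mathbf p^2=E}C_{\mathbf p}e^{i\mathbf p\cdot\mathbf y_j}=0\quad(j=1,\dots,N).$$

Let $\mu(\mathbf k,E)$ be the multiplicity of the free level $E$. The number of independent dark states is exactly

$$\mu(\mathbf k,E)-\operatorname{rank}\big(e^{i\mathbf p\cdot\mathbf y_j}\big)_{j,\,\mathbf p^2=E}. \tag{9}$$

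For $N=1$ this is the known multiplicity $\mu-1$ [6].

The symmetry criterion of Ref. [3] is sufficient but not necessary. For example, take one centre at the origin and $\mathbf K=2\pi(1,2,0)$. The state $e^{i\mathbf k\cdot\mathbf r}(1-e^{-i\mathbf K\cdot\mathbf r})$ is dark on the whole plane $2\mathbf k\cdot\mathbf K=\mathbf K^2$. This plane is not parallel to a mirror plane, so almost all its points have a trivial group of the wave vector.

**Theorem 4.** *Every basis of $N$ centres has a dark state with $E\le12\pi^2N^2$. For almost every choice of positions, the number of dark states is $\max\{\mu(\mathbf k,E)-N,0\}$ at every $(\mathbf k,E)$. For these bases, every dark state has $E\ge c_\eta N^{2-\eta}$, for each $\eta>0$.*

*Proof.* The $(2N+1)^3$ points of $\{-N,\dots,N\}^3$ lie on at most $3N^2+1$ spheres about the origin. One sphere contains more than $N$ of them. Equation (9) then gives a dark state at $\mathbf k=0$ with $E\le12\pi^2N^2$.

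For distinct reciprocal vectors $\mathbf K_1,\dots,\mathbf K_r$ with $r\le N$, the determinant $\det(e^{i\mathbf K_l\cdot\mathbf y_j})_{j,l\le r}$ is a nonzero trigonometric polynomial in the positions. There are countably many such determinants, so for almost every basis none vanishes. The factors $e^{i\mathbf k\cdot\mathbf y_j}$ only rescale rows. The rank in Eq. (9) is therefore always $\min\{\mu,N\}$.

A dark state then requires $\mu>N$, and in particular $E\ge\pi^2$. It remains to use the standard bound $\mu\le C_\eta E^{1/2+\eta}$, whose proof we recall.

Slice a sphere of radius $R\ge1$ by the $O(R)$ integer planes $x_3=\text{const}$. If a slice contains three lattice points, translate one of them to the origin. The centre $\mathbf z$ of that circle then satisfies $d\,\mathbf z\in\mathbb Z^2$ for some integer $1\le d\le8R^2$. Every lattice point $\mathbf x$ on it solves $|d\,\mathbf x-d\,\mathbf z|^2=|d\,\mathbf z|^2\le64R^6$. An integer $n$ has $O_\eta(n^\eta)$ representations as a sum of two squares [20]. So each slice contains $O_\eta(R^{6\eta})$ points, which proves the bound. ∎

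The same counting shows that the walls of Sec. III B are nearly as economical as possible. Consider a slab $t$ cells thick, with a fixed transverse Bloch vector. At energy $E$, the number of plane waves travelling towards the slab from one side has average $E/4\pi$ over the transverse zone. If $tN<E/4\pi$, then for some transverse Bloch vector a superposition of these waves vanishes at all centres of the slab. It passes through without scattering.

Thus a crystal that is opaque within a bounded number of cells needs $N\ge cE$. Theorem 1 exceeds this number only by a logarithm. The argument does not exclude gaps with a much longer decay length.

## V. Summary

A simple cubic lattice with $O(E\log E)$ identical contact potentials per cell can have all its gaps open up to the energy $E$, for any scattering length. With free scattering lengths and $N\ge CE\log E$, the maximum number of gaps below $E$ is $N+E^{3/2}/6\pi^2+O(E\log E)$. Dark states occur for every basis and generically begin at the energy $N^{2+o(1)}$.

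We have not determined the exact growth of the total number of gaps $G(N)$. Equation (8) places its exponent between $3/2$ and $3$. The slab argument suggests $3/2$, but does not prove it.

## Appendix A: Proof of Eq. (3)

Fix a real $E$ that is not a free level. The domain of $H(\mathbf k)$ consists of the functions

$$\psi=\phi+\sum_jq_j\,g(\cdot-\mathbf y_j),$$

where $\phi$ is a Bloch function in the Sobolev space $H^2$. Condition (1) reads $\phi(\mathbf y_j)=(\Gamma q)_j$. The pair $(\phi,q)$ is determined by $\psi$, and $(H(\mathbf k)-E)\psi=(-\nabla^2-E)\phi$.

Since $\langle g(\cdot-\mathbf y_j),(-\nabla^2-E)\phi\rangle=\phi(\mathbf y_j)$, we obtain

$$\langle\psi,(H(\mathbf k)-E)\psi\rangle=\int\big(|\nabla\phi|^2-E|\phi|^2\big)+\langle q,\Gamma q\rangle. \tag{A1}$$

The number $\mathcal N$ is the largest dimension of a subspace of the domain on which this form is negative definite.

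The right side of Eq. (A1) is continuous on $H^1\oplus\mathbb C^N$, and the admissible pairs are dense in that space. Indeed, the value of a smooth $\phi$ at a centre can be corrected by a bump of radius $\eta$, whose $H^1$ norm is $O(\eta^{1/2})$. We may therefore drop the constraint between $\phi$ and $q$. The two terms then contribute $\mathcal N_0$ and $\nu(\Gamma)$ negative directions.

## Appendix B: Proof of Lemma 1

For $\mathbf y\in\mathbb Z^3$, let $U_{\mathbf y}$ be the unit cube centred at $\mathbf y$. Let $\sigma_{\mathbf y}$ be the uniform probability measure on the sphere of radius $1/4$ about $\mathbf y$, and write $\langle v\rangle_{\mathbf y}=\int v\,d\sigma_{\mathbf y}$. Put $\|v\|_1^2=\|v\|^2+\|\nabla v\|^2$.

The trace and Poincaré inequalities give an absolute constant $B\ge1$ such that, on $U_{\mathbf y}$,

$$|\langle v\rangle_{\mathbf y}|^2\le B\|v\|_1^2,\qquad \|v\|_1^2\le B\big(\|\nabla v\|^2+|\langle v\rangle_{\mathbf y}|^2\big). \tag{B1}$$

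We fix $A=32\pi B$, $c_1=1/(2AB)$ and $\epsilon=c_1/3$.

**Step 1: removing the singularities.** Let $\psi$ be a Bloch eigenfunction, normalized on one cell, with energy $E=\kappa^2\le c_1$. Define

$$h(r)=\frac{\sin\kappa(1/4-r)}{4\pi r\sin(\kappa/4)},\qquad s=\frac{\kappa/4}{\sin(\kappa/4)},\qquad D=\kappa\cot(\kappa/4),$$

with $h=0$ for $r\ge1/4$. These quantities are real also for $E<0$, and at $E=0$ we take their limits. Direct calculation gives

$$h=\frac1{4\pi}\Big(\frac1r-D\Big)+o(1),\qquad(-\nabla^2-E)h=\delta^3-s\,\sigma_{\mathbf 0}.$$

Set $v=\psi-\sum_{\mathbf y}q_{\mathbf y}h(|\cdot-\mathbf y|)$, where the sum is over all centres. This is a Bloch function of class $H^1$. It equals $\psi$ outside the balls of radius $1/4$, and it satisfies

$$(-\nabla^2-E)v=s\sum_{\mathbf y}q_{\mathbf y}\sigma_{\mathbf y}.$$

Inside each ball, $v$ is a regular solution of the free equation. The mean value formula gives $v(\mathbf y)=s\langle v\rangle_{\mathbf y}$. On the other hand, Eq. (1) gives $v(\mathbf y)=-q_{\mathbf y}(1/a_{\mathbf y}-D)/4\pi$. Wherever $1/a_{\mathbf y}\ne D$, we therefore have

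$$s\,q_{\mathbf y}=-\beta_{\mathbf y}\langle v\rangle_{\mathbf y},\qquad \beta_{\mathbf y}=\frac{4\pi s^2}{1/a_{\mathbf y}-D}. \tag{B2}$$

Put $\beta_{\mathbf y}=0$ at empty sites. Then, in any union of cubes where $\beta$ is finite,

$$(-\nabla^2-E)v+\sum_{\mathbf y}\beta_{\mathbf y}\langle v\rangle_{\mathbf y}\,\sigma_{\mathbf y}=0. \tag{B3}$$

**Step 2: finding barriers.** Call a site *good* at energy $E$ if $\beta_{\mathbf y}$ is finite and, for every $f\in H^1(U_{\mathbf y})$,

$$T_{\mathbf y}[f]:=\|\nabla f\|^2-E\|f\|^2+\beta_{\mathbf y}|\langle f\rangle_{\mathbf y}|^2\ge c_1\|f\|_1^2 .$$

We claim that for each $E\le c_1$ there is a $\gamma$ for which all sites of $S_{1,\gamma}\cup S_{2,\gamma}\cup S_{3,\gamma}$ are good.

Suppose first that $-1\le E\le c_1$. Then $s>0.98$ and $3<D<5$. At an occupied site, $A\le1/a_{\mathbf y}\le3A+1$, so $\beta_{\mathbf y}\ge1/A$. By Eq. (B1),

$$T_{\mathbf y}[f]\ge\Big(\frac1{AB}-c_1\Big)\|f\|_1^2=c_1\|f\|_1^2 .$$

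All occupied sites are good, and we take $\gamma=0$.

Suppose next that $E<-1$. Then $0<s\le1$, and all empty sites are good. If a species $\gamma$ satisfies $|D-\gamma A|\ge A/2$, its centres have $|1/a_{\mathbf y}-D|\ge A/4$. Hence $|\beta_{\mathbf y}|\le16\pi/A=1/(2B)$, and Eq. (B1) gives $T_{\mathbf y}[f]\ge\|f\|_1^2/2$. At most one species violates $|D-\gamma A|\ge A/2$. Its slabs contain none of its centres, which proves the claim.

If $E\le-16A^2$, then $D\ge|\kappa|\ge4A$ and every site is good. Testing Eq. (B3) with $v$ over one cell gives $v=0$. By Eq. (B2), $\psi=0$. Thus there is no spectrum at these energies.

**Step 3: decay inside a barrier.** Choose $\gamma$ as in Step 2 and fix a direction $i$. Put $\xi=\gamma L/4$ and $d=\operatorname{dist}(x_i,\xi+L\mathbb Z)$. Let $F_r$ be the integral of $|v|^2+|\nabla v|^2$ over the region $d\le r+1/2$, within one period.

For an integer $0\le r\le w-1$, let $\chi$ equal 1 for $d\le r+1/2$, equal 0 for $d\ge r+3/4$, and be linear in between. It is constant on each ball and is supported in good cubes. Testing Eq. (B3) with $\chi^2v$ and taking the real part gives

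$$c_1F_r\le\sum_{\mathbf y}T_{\mathbf y}[\chi v]=\int|\nabla\chi|^2|v|^2\le16\min\{F_{r+1}-F_r,\ 1\}.$$

The bound 1 holds because $v=\psi$ wherever $\nabla\chi\ne0$. Thus $F_{w-1}\le16/c_1$ and $F_r\le(1+c_1/16)^{-1}F_{r+1}$. It follows that

$$F_0\le F_*:=\frac{16}{c_1}\Big(1+\frac{c_1}{16}\Big)^{1-w}. \tag{B4}$$

**Step 4: the band width.** Choose a smooth function $\zeta(x_i)$ with $\zeta(x_i+L)=\zeta(x_i)+1$ and $0\le\zeta'\le5$. Let $\zeta'$ be supported in $(\xi+1/4,\xi+1/2)+L\mathbb Z$. Since $\zeta$ is constant near each centre,

$$e^{-it\zeta}H(\mathbf k+t\mathbf e_i/L)\,e^{it\zeta}=H(\mathbf k)-it(2\zeta'\partial_i+\zeta'')+t^2\zeta'^2$$

on the domain of $H(\mathbf k)$.

The added terms are supported away from the centres, so they are relatively bounded by interior elliptic regularity. Analytic perturbation theory applies, including at degenerate eigenvalues [21, Ch. VII]. Each one-sided derivative of $E_n$ at $t=0$ equals

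$$2\operatorname{Im}\int\zeta'\,\bar\psi\,\partial_i\psi$$

for some normalized eigenfunction $\psi$ of energy $E_n(\mathbf k)$. On the support of $\zeta'$ we have $\psi=v$. By Eq. (B4), the derivative has modulus at most $5F_*$ whenever $E_n(\mathbf k)\le c_1=3\epsilon$.

Any two Bloch vectors are joined by three coordinate segments, each with $|t|\le\pi$. Put $W=15\pi F_*$ and take $w$ so large that $W<\epsilon$. A band that meets $(-\infty,2\epsilon]$ cannot reach $3\epsilon$ along such a path, and its width is at most $W$. ∎

## Appendix C: Proof of Lemma 2

We use Minami's estimate [14] in the following form, which also holds for complex matrices [15]. Let $X$ be a fixed Hermitian $N\times N$ matrix. Let $\alpha_1,\dots,\alpha_N$ be independent random variables with densities bounded by $\rho_0$. For every bounded interval $I$,

$$\mathbb P\{X+\operatorname{diag}(\alpha_j)\text{ has at least two eigenvalues in }I\}\le\tfrac12(\rho_0N|I|)^2. \tag{C1}$$

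Take the $\omega_{\mathbf y}$ in one cell to be independent and uniform on $[0,1]$. Then $\rho_0=4\pi$. Put $\tau=L^{-25}$, and let $E_*$ run over the $O(1/\tau)$ multiples of $\tau/2$ in $[-16A^2-1,\,1]$.

Fix $E_*$. By Eq. (4), the average number of free levels within $2L^{-3}$ of $E_*$ is at most $\sqrt2/\pi^2<1$. So there is a Bloch vector $\mathbf k_*$ with no such level. It does not depend on $\omega$.

At $\mathbf k_*$, and for $|E-E_*|\le L^{-3}$, differentiating $g$ gives

$$\|\partial_E\Gamma\|\le\frac N{L^3}\sum_{\mathbf p}\frac1{(\mathbf p^2-E)^2}\le CNL^6\le CL^9. \tag{C2}$$

Here the $O(L^3)$ terms with $|\mathbf p|\le2$ are each at most $L^6$, and the remaining terms sum to $O(L^3)$.

Suppose $H(\mathbf k_*)$ has two eigenvalues in $(E_*-\tau,E_*+\tau)$, counted with multiplicity. The function $\mathcal N_0$ is constant on the closure of this interval. By Eq. (3), two of the ordered eigenvalues of $\Gamma$ pass through zero there. By Eq. (C2), the matrix $\Gamma(\mathbf k_*,E_*)$ then has two eigenvalues of modulus at most $CL^9\tau$.

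Equation (C1), with $X=-Q(\mathbf k_*,E_*)$, bounds the probability of this event by $CL^{24}\tau^2$. Summing over $E_*$ gives at most $CL^{24}\tau=C/L$. For large $L$ we can therefore fix $\omega$ so that none of these events occurs.

Now let band $n$ meet $(-\infty,\epsilon]$, and suppose that $\min E_{n+1}-\max E_n<\tau/8$. Then bands $n$ and $n+1$ both meet $(-\infty,2\epsilon]$. By Lemma 1, each has width at most $W\le\tau/8$. Together they lie in an interval of length less than $3\tau/8$, and hence inside $(E_*-\tau,E_*+\tau)$ for some $E_*$. Both $E_n(\mathbf k_*)$ and $E_{n+1}(\mathbf k_*)$ lie in that interval, which contradicts the choice of $\omega$. ∎

## Appendix D: Proof of Lemma 3

Fix $\mathbf k_0$. Let $E$ be neither a free level nor an eigenvalue of $H(\mathbf k_0)$, so that $\Gamma=\Gamma(\mathbf k_0,E)$ is invertible. We show that the matrix of the modified basis satisfies

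$$\nu\big(\Gamma^\delta(\mathbf k,E)\big)=\nu(\Gamma)+1 \tag{D1}$$

when $(\mathbf k,\delta)$ is close to $(\mathbf k_0,0)$.

This is enough. The allowed energies $E$ are dense, so Eq. (3) gives $E_1^\delta(\mathbf k)\to-\infty$ and $E_{n+1}^\delta(\mathbf k)\to E_n(\mathbf k_0)$ as $(\mathbf k,\delta)\to(\mathbf k_0,0)$. Compactness of the Brillouin zone makes the convergence uniform.

**Adding a centre.** The new diagonal entry is $-1/(4\pi\delta)+O(1)$, and the other new entries are bounded. The Schur complement of this entry tends to $\Gamma$. This proves Eq. (D1).

**Replacing a centre.** Replace $\mathbf y_1$ by the four points $\mathbf y_1+\delta\mathbf z_m$, where

$$\mathbf z_{1,2}=(\pm\tfrac12,0,0),\qquad \mathbf z_{3,4}=\big(0,\pm2,\sqrt{\ell^2-17/4}\,\big)$$

and $\ell$ is close to 4. The distances within the two pairs are 1 and 4. All four cross distances equal $\ell$.

Let $M$ be the $4\times4$ matrix with zero diagonal and off-diagonal entries $1/|\mathbf z_m-\mathbf z_{m'}|$. The vectors antisymmetric within a pair have eigenvalues $-1$ and $-1/4$. On the vectors symmetric within both pairs, $M$ acts as

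$$\begin{pmatrix}1&2/\ell\\ 2/\ell&1/4\end{pmatrix},\qquad\text{with eigenvalues}\qquad\lambda_\pm(\ell)=\frac58\pm\sqrt{\frac9{64}+\frac4{\ell^2}}.$$

We have $\lambda_+(4)=5/4$, $\lambda_-(4)=0$ and $\lambda_-'(4)>0$. At $\ell=4$, the null vector is $e=(1,1,-2,-2)/\sqrt{10}$, and $(\sum_me_m)^2=2/5$.

Put $\alpha=-1/(4\pi a)$. For small $\delta$ we can choose $\ell=\ell(\delta)\to4$ so that

$$\alpha-\frac{\lambda_-(\ell)}{4\pi\delta}=\frac25\,\alpha_1 .$$

This choice does not depend on $\mathbf k$ or $E$.

By the continuity of $g-1/(4\pi r)$, the cluster block of $\Gamma^\delta$ is

$$\alpha I-\frac M{4\pi\delta}-Q_{11}\mathbf 1\mathbf 1^{T}+o(1),$$

where $\mathbf 1=(1,1,1,1)^T$. The entry coupling any cluster point to another centre $l$ tends to $-Q_{1l}$.

Pass to an orthonormal eigenbasis of $M$, and consider the block formed by the $\lambda_-$ eigenvector and the other centres. It tends to $\Gamma$ with its first row and first column multiplied by $\sum_me_m\ne0$. This limit is invertible and has $\nu(\Gamma)$ negative eigenvalues.

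The remaining $3\times3$ block is

$$-\frac1{4\pi\delta}\Big[\operatorname{diag}\big(\tfrac54,-1,-\tfrac14\big)+o(1)\Big].$$

It has exactly one negative eigenvalue, and its inverse tends to zero. The coupling between the two blocks is bounded. Taking the Schur complement proves Eq. (D1). ∎
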